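\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem*{Convention}{Convention}
\newtheorem*{Discussion}{Discussion}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{frontmatter}

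\title{The inversion index of almost all tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverting a set $X$ of vertices of a tournament $T$ means reversing every arc with both ends in $X$. The inversion index of $T$, denoted by $\inv(T)$, is the least number of inversions that make $T$ transitive. Alon, Powierski, Savery, Scott and Wilmer showed that almost every tournament with $n$ vertices satisfies $n-\sqrt{2n\log_2 n}\leq \inv(T)\leq n-\log_2(n+1)$. We close this gap. Set $\kappa=\lfloor\sqrt{2\log_2(2^n n!)}\rfloor$. We prove that almost every tournament with $n$ vertices has inversion index $n-\kappa$ or $n-\kappa+1$, and for $n$ outside a set of density zero we determine which. The same conclusion holds for an arbitrary tournament once each of its arcs has been reversed independently with probability $3000\sqrt{(\log_2 n)/n}$. We also enumerate asymptotically the tournaments of inversion index $n-k$ for $\kappa<k\leq n/5000$. Lastly, for $2\leq m=o(n)$, we show that almost every tournament needs $n-(1+o(1))\sqrt{n(m+2\log_2 n)}$ inversions to reach a tournament with no indecomposable subtournament on more than $m$ vertices.
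\end{abstract}

\end{frontmatter}

\section{Introduction and presentation of results}

A {\it tournament} $T$ is an orientation of the complete graph on a finite vertex set $V(T)$. Its set of arcs is $A(T)$, and $x$ {\it dominates} $y$ when $(x,y)\in A(T)$. The {\it subtournament} induced by $X\subseteq V(T)$ is written $T[X]$. We call $T$ {\it transitive} if its vertices can be listed so that every arc goes forward. This list is the {\it order} of $T$.

A {\it module} of $T$ is a set $X$ of vertices such that each vertex outside $X$ dominates all the vertices of $X$ or none of them. A module with two elements is a {\it twin}. We call $T$ {\it indecomposable} if it has no module $X$ with $2\leq |X|<|V(T)|$. For example, the $3$-cycle is indecomposable, while the modules of a transitive tournament are the intervals of its order. Hence the transitive tournaments are those with no indecomposable subtournament on more than two vertices.

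Indecomposable and transitive tournaments are thus the two extremes of modular decomposition, and one may ask how far a tournament is from each. For the first extreme, Belkhechine and Ben Salha \cite{BB} found an exact formula for the number of arcs that have to be reversed. They deduced that its maximum over the tournaments with $n\geq 5$ vertices is $\lceil (n+1)/4\rceil$, as conjectured in \cite{Index}. In \cite{BB2} they studied the same question for a stronger operation. The {\it inversion} of a set $X\subseteq V(T)$ reverses all the arcs of $T[X]$.

This paper is about the second extreme. The {\it inversion index} (or {\it inversion number}) $\inv(T)$ is the least number of successive inversions that turn $T$ into a transitive tournament. Its study was initiated by Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP}, and extended to oriented graphs in \cite{BSH}. It was shown in \cite{BBBP} that the maximum $\inv(n)$ of $\inv(T)$ over the tournaments with $n$ vertices lies roughly between $n/2$ and $n$. The first order term was found by Alon et al.\ \cite{APSSW} and, independently, by Aubian et al.\ \cite{AHH}.

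\begin{Convention}
Logarithms are in base $2$. Unless otherwise stated, the vertex set is $V=\{1,\ldots,n\}$ and $n$ is sufficiently large. The constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute.
\end{Convention}

\begin{thm}[\cite{APSSW}]\label{thm known}
Every tournament $T$ with $n$ vertices satisfies $\inv(T)\leq n-\log(n+1)$. A uniformly random one satisfies $\inv(T)\geq n-\sqrt{2n\log n}$ with probability tending to $1$.
\end{thm}

Random tournaments are the source of the known examples with large inversion index. The best explicit family has index $\lfloor (n-1)/2\rfloor$ \cite{Mao}, and the recent proofs that the index is far from additive under dijoins \cite{BC,Wil} rest on the lower bound above. Yet Theorem~\ref{thm known} leaves an exponential gap for $n-\inv(T)$, and we know of no better published upper bound for a random tournament. We determine its inversion index exactly for almost all $n$, and up to one unit for all large $n$. Only a small amount of randomness is needed.

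\begin{defn}
Let $0<p\leq 1/2$. A random tournament on $V$ is {\it $p$-random} if the pairs of vertices are oriented independently, and each orientation of each pair has probability at least $p$. The probabilities may vary from pair to pair.
\end{defn}

The uniformly random tournament is $p$-random for every such $p$. We also obtain a $p$-random tournament by taking {\it any} tournament and reversing each arc independently with probability $p$.

\begin{Notation}
For a positive integer $k$, we set
\[
\lambda_k=\lambda_k(n)=\frac{2^n\,n!}{2^{\binom{k+1}{2}}},\qquad \kappa=\kappa(n)=\left\lfloor\sqrt{2\log(2^n\,n!)}\right\rfloor .
\]
By Stirling's formula, $\kappa=\sqrt{2n\log n}-\Theta(\sqrt{n/\log n})$.
\end{Notation}

Our main result is the following.

\begin{thm}\label{main}
Let $T$ be a $p$-random tournament with $n$ vertices, where $p\geq 3000\sqrt{(\log n)/n}$.
\begin{enumerate}
\item With probability $1-O(2^{-\kappa/2})$, we have $\inv(T)\in\{n-\kappa,\ n-\kappa+1\}$.
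\item With probability $1-O(n^{-1/2})$, we have
\[
\inv(T)=\begin{cases} n-\kappa & \text{if } \lambda_\kappa\geq \sqrt n,\\ n-\kappa+1 & \text{if } \lambda_\kappa\leq 1/\sqrt n.\end{cases}
\]
These two cases cover all but $O(\sqrt{N\log N})$ of the integers $n\leq N$.
\end{enumerate}
\end{thm}

In particular, $n-\inv(T)=(1+o(1))\sqrt{2n\log n}$ for almost all tournaments. Moreover, $O(n^{3/2}\sqrt{\log n})$ random arc reversals bring the index of every tournament to $n-\kappa$ or $n-\kappa+1$. This applies to a transitive tournament, and equally to one of maximum index. We do not determine the maximum $\inv(n)$ itself, for which the theorem gives only $\inv(n)\geq n-\kappa$.

Theorem~\ref{main} is a consequence of the following two tail bounds.

\begin{thm}\label{tails}
Let $T$ be a $p$-random tournament with $n$ vertices, and let $k$ be an integer such that
\begin{equation}\label{H}
\sqrt n\leq k\leq pn/2000. \tag{$H$}
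\end{equation}
Then $\PP[\inv(T)\leq n-k]=O(\lambda_k)$ and $\PP[\inv(T)>n-k]=O(\lambda_k^{-1}+2^{-k})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Since $pn/2000\geq \frac32\sqrt{n\log n}$, the integers $\kappa-1$, $\kappa$ and $\kappa+1$ satisfy \eqref{H}. From $\kappa^2\leq 2\log(2^nn!)<(\kappa+1)^2$ we get $\lambda_{\kappa-1}\geq 2^{\kappa/2}$ and $\lambda_{\kappa+1}\leq 2^{-\kappa/2}$. Theorem~\ref{tails} with $k=\kappa\pm1$ gives the first assertion. With $k=\kappa$, it then gives the two cases of the second one.

Call $n$ exceptional if neither case applies. If $n$ is exceptional, $n'>n$ and $\kappa(n')=\kappa(n)=\kappa$, then $\lambda_\kappa(n')\geq 2n'\lambda_\kappa(n)>\sqrt{n'}$. So each value of $\kappa$ accounts for at most one exceptional integer, and at most $\kappa(N)$ integers $n\leq N$ are exceptional.
\end{proof}

The same estimates count the tournaments whose index is below the typical one.

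\begin{cor}\label{enum}
Uniformly for $\kappa<k\leq n/5000$, the number of tournaments $T$ on $V$ with $\inv(T)=n-k$ is
\[
(1+o(1))\; n!\;2^{\binom{n+1}{2}-\binom{k+1}{2}}\prod_{j\geq1}(1-4^{-j})^{-1}.
\]
\end{cor}

They also apply between the two extremes of modular decomposition. For $m\geq2$, let $\dec_m(T)$ be the least number of inversions that turn $T$ into a tournament with no indecomposable subtournament on more than $m$ vertices. Thus $\dec_2(T)=\inv(T)$.

\begin{thm}\label{thm dec}
Let $2\leq m=o(n)$, and let $T$ be a uniformly random tournament with $n$ vertices. With probability tending to $1$,
\[
\dec_m(T)=n-(1+o(1))\sqrt{n(m+2\log n)}.
\]
\end{thm}

We now translate these statements into linear algebra, and derive them from three propositions.

\begin{Notation}
Let $\cS$ be the space of symmetric $n\times n$ matrices over $\F$. For $S\in\cS$, we write $\rk S$ for the rank and $\cork S=n-\rk S$ for the corank. We call $S$ {\it alternating} if its diagonal is zero. For a tournament $T$, let $M(T)$ be the alternating matrix whose entry $(u,v)$, for $u<v$, is $1$ exactly when $(v,u)\in A(T)$. Let $\cL$ be the set of matrices of $\cS$ that agree off the diagonal with $M(L)$ for some transitive tournament $L$. Thus $|\cL|=2^nn!$.
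\end{Notation}

The following link between inversions and rank is known (see \cite{APSSW,BJMO}).

\begin{Fact}\label{dictionary}
Let $T$ and $T'$ be tournaments on $V$, and let $\mathcal{W}$ be the set of matrices of $\cS$ that agree with $M(T)+M(T')$ off the diagonal.
\begin{enumerate}
\item If $t$ inversions turn $T$ into $T'$, then some $W\in\mathcal{W}$ has rank at most $t$.
\item If $W\in\mathcal{W}$, then at most $\rk W+1$ inversions are needed to turn $T$ into $T'$, and at most $\rk W$ if $W$ is not alternating.
\end{enumerate}
\end{Fact}

\begin{proof}
Inverting a set with indicator vector $x$ adds $xx^{\top}$ to $M(T)$ off the diagonal. This gives the first assertion. By a theorem of Albert \cite{Albert}, a non-alternating symmetric matrix of rank $t$ over $\F$ is a sum of $t$ matrices of the form $xx^{\top}$. An alternating matrix becomes non-alternating when one diagonal entry is changed.
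\end{proof}

Let $\pi_k$ be the proportion of the matrices of $\cS$ that have corank $k$. By a formula of MacWilliams \cite[Theorem 2]{MacW},
\begin{equation}\label{eq pi}
\pi_k=2^{-\binom{k+1}{2}}\prod_{j=1}^{\lfloor (n-k)/2\rfloor}(1-4^{-j})^{-1}\prod_{j=k+1}^{n}(1-2^{-j})=\Theta\Big(2^{-\binom{k+1}{2}}\Big).
\end{equation}

\begin{Notation}
Given a $p$-random tournament $T$, we set $\MM=M(T)+D$, where $D$ is a uniformly random diagonal matrix independent of $T$.
\end{Notation}

\begin{prop}\label{prop one}
Assume \eqref{H}, and let $B\in\cS$. Then
\begin{enumerate}
\item $\PP[\cork(\MM+B)=k]=(1+O(2^{-k}))\,\pi_k$;
\item $\PP[\cork(\MM+B)\geq k]=O(\pi_k)$;
\item $\PP[\cork(\MM+B)\geq k \text{ and } \MM+B \text{ is alternating}]=O(2^{k-n}\pi_k)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop two}
Assume \eqref{H}. Let $B,B'\in\cS$ and $r=\rk(B+B')$. The probability that $\MM+B$ and $\MM+B'$ both have corank $k$ is
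\begin{enumerate}
\item $(1+O(2^{-k}))\,\pi_k^2$ if $r\geq 6k$;
\item $O(k\,2^{-kr/12}\,\pi_k)$ if $1\leq r<6k$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop orders}
For all $n\geq1$, $r\geq1$ and $B\in\cL$, at most $(n+1)^{14r}$ matrices $B'\in\cL$ satisfy $\rk(B+B')\leq r$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tails}]
Set $\mu=|\cL|\pi_k$, so that $\mu=\Theta(\lambda_k)$ by \eqref{eq pi}. If $\inv(T)\leq n-k$, then $\cork(\MM+B)\geq k$ for some $B\in\cL$, by Fact~\ref{dictionary}. This has probability $O(\mu)$ by Assertion~2 of Proposition~\ref{prop one}.

For the second bound, let $N$ be the number of $B\in\cL$ with $\cork(\MM+B)=k$. Let $N_0$ be the number of those for which $\MM+B$ is also alternating. By Proposition~\ref{prop one},
\begin{equation}\label{eq first}
\EE N=(1+O(2^{-k}))\mu,\qquad \EE N_0=O(2^{k-n}\mu).
\end{equation}
By Propositions~\ref{prop two} and \ref{prop orders}, and since $k\geq\sqrt n$,
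\begin{equation}\label{eq second}
\begin{split}
\EE[N(N-1)]&\leq(1+O(2^{-k}))\mu^2+O(k\mu)\sum_{r\geq1}(n+1)^{14r}2^{-kr/12}\\
&=(1+O(2^{-k}))\mu^2+o(\mu).
\end{split}
\end{equation}
Hence $\EE[(N-\mu)^2]=O(\mu+2^{-k}\mu^2)$. By Markov's inequality, we have $N>\mu/2>N_0$ except with probability $O(\mu^{-1}+2^{-k})$. When $N>N_0$, some $\MM+B$ with $B\in\cL$ is non-alternating of rank $n-k$. Then $\inv(T)\leq n-k$ by Fact~\ref{dictionary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{enum}]
Take $p=1/2$ and keep the notation above. Both $k$ and $k+1$ satisfy \eqref{H}, and $\mu=O(\lambda_{\kappa+1})=o(1)$. Since $N-N(N-1)\leq \mathbf{1}[N\geq1]\leq N$, it follows from \eqref{eq first} and \eqref{eq second} that $\PP[N\geq1]=(1+o(1))\mu$. By Proposition~\ref{prop one}, the probability that $N_0\geq1$ or that $\cork(\MM+B)>k$ for some $B\in\cL$ is $o(\mu)$. Outside this event, $\inv(T)=n-k$ if and only if $N\geq1$. The required number is therefore $(1+o(1))2^{\binom n2}\mu$, and we conclude by \eqref{eq pi}.
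\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dec}]
Let $\mathcal{C}$ be the set of tournaments on $V$ with no indecomposable subtournament on more than $m$ vertices. Set $\ell=n\log n+nm/2$ and fix $0<\varepsilon<1/2$. The values of $k$ used below are $o(n)$ and satisfy \eqref{H} with $p=1/2$.

We first bound $|\mathcal{C}|$. In a member of $\mathcal{C}$, a module that is minimal among those with at least two vertices induces an indecomposable tournament. So it has at most $m$ vertices. Contracting such modules repeatedly describes the tournament by a rooted plane tree with leaf set $V$. Each inner node $j$ has $m_j\in[2,m]$ children and carries a tournament on them. There are at most $16^n$ shapes of trees, and $\sum_j(m_j-1)=n-1$. Hence $|\mathcal{C}|\leq16^n\,n!\,2^{mn/2}\leq 2^{(1+o(1))\ell}$. For $k=\lceil(1+\varepsilon)\sqrt{2\ell}\rceil$, Fact~\ref{dictionary} and Proposition~\ref{prop one} give
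\[
\PP[\dec_m(T)\leq n-k]=O(2^n|\mathcal{C}|\pi_k)=o(1).
\]

Now let $k=\lfloor(1-\varepsilon)\sqrt{2\ell}\rfloor$. Take an ordered partition of $V$ into blocks of size $m$, the last block being possibly smaller. Direct all arcs between blocks forward, and orient each block arbitrarily. Let $\mathcal{F}$ be the set of tournaments so obtained. A subtournament with at least three vertices that meets two blocks is not indecomposable, so $\mathcal{F}\subseteq\mathcal{C}$. The partition can be recovered from the outdegrees. Therefore
\[
\log|\mathcal{F}|\geq\log n!-n\log m+(n-m)(m-1)/2=(1-o(1))\ell.
\]

Fix $T_0\in\mathcal{F}$, and call $T'\in\mathcal{F}$ {\it close} if $\rk(M(T_0)+M(T'))\leq6k$. We claim that at most $2^{o(\ell)}$ tournaments are close. Two close tournaments with the same partition differ by a block diagonal matrix of rank at most $12k$. A symmetric matrix is determined by a set of rows spanning its row space, together with their indices. So each partition carries at most $(n2^m+1)^{12k}=2^{o(\ell)}$ close tournaments.

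It remains to count the partitions of the close tournaments. If $m\geq\log^2n$, there are at most $n^n=2^{o(\ell)}$ partitions in all. Suppose $m<\log^2n$, so that $k=O(\sqrt n\log n)$. Given a close $T'$, colour $V$ greedily with $2m$ colours so that no colour is repeated in a block of $T_0$ or of $T'$. Both tournaments are transitive on each colour class. By Proposition~\ref{prop orders}, there are at most $(n+1)^{84k}$ possibilities for the order of $T'$ on a given class. The partition of $T'$ is determined by the colouring, these orders, and the set of colours of each of its blocks. This leaves at most $(2m)^n(n+1)^{168km}2^{4n}=2^{o(\ell)}$ partitions, which proves the claim.

By the claim, we can choose greedily $2^{(1-o(1))\ell}$ members of $\mathcal{F}$ whose matrices pairwise differ by matrices of rank more than $6k$. Let $N$ be the number of chosen $T'$ with $\cork(\MM+M(T'))=k$. By Proposition~\ref{prop one} and Assertion~1 of Proposition~\ref{prop two}, we have $\EE N\to\infty$ and $\EE[N^2]=(1+o(1))(\EE N)^2$. So $N\geq1$ with probability tending to $1$, and then $\dec_m(T)\leq n-k+1$ by Fact~\ref{dictionary}.
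\end{proof}

Several of our tools have precedents. For uniform tournaments, the first bound of Theorem~\ref{tails} is the counting argument of \cite{APSSW,AHH} (see also \cite{BC}). A second moment argument for a related problem on vertex-minors appears in \cite{AFF}. Computing moments of the kernel of a biased symmetric matrix by character sums is the method of Wood \cite{Wood}, and characters indexed by graphs are grouped by rank in \cite{Ai,CX}. The probabilities needed here are about $2^{-n\log n}$, far below the additive errors in universality theorems such as those of \cite{Shen}. We obtain relative errors instead, by means of the weighted count in Lemma~\ref{lem count}.

The remaining sections establish Propositions~\ref{prop one}, \ref{prop two} and \ref{prop orders}. Section~\ref{sec twins} compares the twins of two transitive tournaments. Section~\ref{sec alt} counts alternating matrices of small rank. In Section~\ref{sec kernels}, we use this count to estimate the number of subspaces contained in a kernel. The proofs are completed in Section~\ref{sec proofs}.

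\section{Twins and rank}\label{sec twins}

The twins of a transitive tournament are its pairs of consecutive vertices. The next lemma is a rank version of the breakpoint bound for sorting by reversals \cite{KS}. Sums of consecutive rows are also used in \cite{Mao}.

\begin{lem}\label{lem twins}
Let $B,B'\in\cL$ correspond to the transitive tournaments $L$ and $L'$. If $\rk(B+B')\leq r$, then at most $4r+1$ twins of $L$ are not twins of $L'$.
\end{lem}

\begin{proof}
Let $v_1,\ldots,v_n$ and $w_1,\ldots,w_n$ be the orders of $L$ and $L'$. An off-diagonal entry of $B+B'$ is $1$ exactly when $L$ and $L'$ disagree on the corresponding pair. For $i<n$, let $g_i$ be the sum of the rows $v_i$ and $v_{i+1}$ of $B+B'$. As $\{v_i,v_{i+1}\}$ is a twin of $L$, for every $w\notin\{v_i,v_{i+1}\}$,
\begin{equation}\label{eq between}
g_i(w)=1 \text{ if and only if $w$ lies between $v_i$ and $v_{i+1}$ in $L'$}.
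\end{equation}
Consider the matrix with entries $g_i(w_j)+g_i(w_{j+1})$, where $1\leq i,j<n$. It has rank at most $r$. By \eqref{eq between}, its entry $(i,j)$ is zero whenever $\{v_i,v_{i+1}\}$ and $\{w_j,w_{j+1}\}$ are disjoint. So each column has at most four nonzero entries. Since at most $r$ columns span all the others, at most $4r$ rows are nonzero.

If row $i$ is zero, then $g_i$ is constant. By \eqref{eq between}, either $\{v_i,v_{i+1}\}$ is a twin of $L'$, or $\{v_i,v_{i+1}\}=\{w_1,w_n\}$. The latter happens for at most one $i$.
\end{proof}

\section{Alternating matrices of small rank}\label{sec alt}

In this section and the next one, we assume \eqref{H}. In particular $k\leq n/4000$.

\begin{Notation}
We view an alternating matrix $Y\in\cS$ as the adjacency matrix of a graph on $V$, and we write $e(Y)$ for its number of edges. Recall that $\rk Y$ is even. We set $\theta=1-2p$.
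\end{Notation}

There are about $2^{2sn}$ alternating matrices of small rank $2s$. We show that the weights $\theta^{e(Y)}$ bring this number below its square root.

\begin{lem}\label{lem count}
For $1\leq s\leq4k$, the sum of $\theta^{e(Y)}$ over the alternating matrices $Y$ of rank $2s$ is at most $2^{s(n-30k)}$.
\end{lem}

\begin{proof}
Fix a space $E$ of dimension $2s$ over $\F$ with a nondegenerate alternating form $\omega$. For each $Y$ of rank $2s$, choose vectors $(z_v)_{v\in V}$ spanning $E$ such that $Y_{vw}=\omega(z_v,z_w)$. Call a vertex {\it heavy} if its degree in $Y$ exceeds $n/32$, and {\it light} otherwise. If there are $h$ heavy vertices, then $e(Y)\geq hn/64$, so
\begin{equation}\label{eq weight}
\theta^{e(Y)}\leq \exp(-2p\,e(Y))\leq2^{-phn/32}.
\end{equation}

Let $F$ be the span of the vectors of the light vertices, and let $F'$ be its orthogonal for $\omega$. Set $R=F\cap F'$ and $g=\dim R$. Choose a set $I$ of light vertices whose vectors form a basis of a complement $F_0$ of $R$ in $F$, and set $u=|I|$. We have $g\leq\dim F'=2s-u-g$. Also $\dim F'\leq h$, because $F$ and the vectors of the heavy vertices span $E$. Thus
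\begin{equation}\label{eq dims}
u\leq2(s-g)\quad\text{and}\quad g\leq h.
\end{equation}

The form $\omega$ is nondegenerate on $F_0$. Hence, for a light vertex $v$, the component of $z_v$ in $F_0$ is determined by the vectors $z_w$ and the entries $Y_{vw}$ with $w\in I$. It follows that $Y$ is determined by the following data:
\begin{itemize}
\item the heavy vertices, the vertices of $I$, the vectors of all these vertices, and a basis of $R$;
\item the neighbourhoods of the vertices of $I$;
\item the components in $R$ of the vectors of the light vertices.
\end{itemize}
The binary entropy of $1/32$ is less than $1/4$, so at most $2^{n/4}$ subsets of $V$ have size at most $n/32$. Therefore, for given $h$, $u$ and $g$, the number of matrices $Y$ is at most
\[
(n4^s)^{h+u+g}\,2^{un/4}\,2^{gn}\leq(n4^s)^{h+2s}\,2^{sn-(s-g)n/2},
\]
where we used \eqref{eq dims}. Set $j=h+s-g$. By \eqref{eq dims}, $j\geq s$ and $j\geq h$, so $h+2s\leq3j$. By \eqref{H}, we have $n4^s\leq2^{9k}$ and $n/2\geq pn/32\geq62k$. In view of \eqref{eq weight}, these matrices contribute at most
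\[
2^{27kj}\,2^{sn}\,2^{-62kj}=2^{sn-35kj}.
\]
Summing over $u\leq2s$, $g\leq s$ and $j\geq s$ gives at most $2(2s+1)(s+1)2^{s(n-35k)}\leq2^{s(n-30k)}$.
\end{proof}

\begin{Notation}
For $U\subseteq\F^n$, let $U^\perp$ be the orthogonal of $U$ for the standard scalar product. If $U$ is a subspace, let $\mathcal{Y}(U)$ be the set of nonzero alternating matrices $Y$ such that $x^\top Yy=0$ for all $x,y\in U^\perp$. We set
\[
\phi(U)=\sum_{Y\in\mathcal{Y}(U)}\theta^{e(Y)}.
\]
\end{Notation}

\begin{defn}
A random sequence $x_1,\ldots,x_d$ of vectors of $\F^n$ is {\it spread} if $d\leq4k$ and if each $x_j$, conditionally on any values of the previous vectors, takes each value with probability at most $2^{6k-n}$.
\end{defn}

\begin{lem}\label{lem spread}
If $U$ is the span of a spread sequence, then $\EE\,\phi(U)\leq2^{-k}$.
\end{lem}

\begin{proof}
Let $Y$ be alternating of rank $2s>0$, and suppose $Y\in\mathcal{Y}(U)$. The space $U^\perp+\ker Y$ is totally isotropic for $Y$, so it has codimension at least $s$. Its orthogonal is $U\cap\im Y$, whence $\dim(U\cap\im Y)\geq s$. Thus $s\leq d$, and there is a subspace $\Lambda\subseteq\F^d$ of dimension $s$ such that $\sum_j\alpha_jx_j\in\im Y$ for all $\alpha\in\Lambda$.

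There are at most $2^{sd}$ choices for $\Lambda$. Each has a basis whose vectors have their last nonzero entries in $s$ distinct positions. For each such position $j$, the vector $x_j$ must lie in a coset of $\im Y$ determined by the previous vectors. Therefore
\[
\PP[Y\in\mathcal{Y}(U)]\leq2^{sd}\big(2^{2s}2^{6k-n}\big)^s\leq2^{s(18k-n)}.
\]
By Lemma~\ref{lem count}, $\EE\,\phi(U)\leq\sum_{s\geq1}2^{-12ks}\leq2^{-k}$.
\end{proof}

\section{Subspaces of kernels}\label{sec kernels}

The quantity $\phi(U)$ bounds the effect of the bias of $\MM$ on its restriction to $U$.

\begin{lem}\label{lem fourier}
Let $W\in\cS$, and let $U$ be a subspace of $\F^n$ of dimension $d$. Then
\[
\Big|\,2^{dn-\binom d2}\,\PP[U\subseteq\ker(\MM+W)]-1\Big|\leq\phi(U).
\]
Moreover, the probability that $U\subseteq\ker(\MM+W)$ and $\MM+W$ is alternating is at most $2^{d-n}\,2^{\binom d2-dn}(1+\phi(U))$.
\end{lem}

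\begin{proof}
The matrices of $\cS$ whose kernel contains $U$ are the symmetric forms on $\F^n/U$. They form a subspace of $\cS$ of codimension $dn-\binom d2$. The alternating ones form a subspace of codimension $dn-\binom d2+n-d$. Let $\mathcal{X}$ be either of these subspaces, and let $c$ be its codimension. With the pairing $\langle Y,S\rangle=\sum_{u\leq v}Y_{uv}S_{uv}$ on $\cS$, orthogonality of characters gives
\[
2^{c}\,\PP[\MM+W\in\mathcal{X}]=\sum_{Y:\ \langle Y,\mathcal{X}\rangle=0}\EE\,(-1)^{\langle Y,\MM+W\rangle}.
\]
The term $Y=0$ equals $1$. The term of a non-alternating $Y$ vanishes, because the diagonal of $\MM$ is uniform and independent of $T$. The term of a nonzero alternating $Y$ has absolute value at most $\theta^{e(Y)}$. Lastly, such a $Y$ belongs to $\mathcal{Y}(U)$. Indeed, for $x,y\in U^\perp$ we have $xy^\top+yx^\top\in\mathcal{X}$, so $x^\top Yy=\langle Y,xy^\top+yx^\top\rangle=0$.
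\end{proof}

\begin{Notation}
Let $\gb{c}{a}$ be the number of subspaces of dimension $a$ of $\F^c$. For $S\in\cS$, let $Z_a(S)=\gb{\cork S}{a}$ be the number of subspaces of dimension $a$ of $\ker S$. We set $\zeta_a=\gb{n}{a}2^{\binom a2-an}$, and we write $\gamma_a$ for the number of ordered bases of $\F^a$.
\end{Notation}

Since $\prod_{j\geq1}(1-2^{-j})>1/4$, we have $2^{a(c-a)}\leq\gb ca\leq4\cdot2^{a(c-a)}$ for $a\leq c$. Also, $\gamma_a\gb na=\prod_{j<a}(2^n-2^j)$. Hence, for $a\leq2k$,
\begin{equation}\label{eq zeta}
\zeta_a=\Theta\Big(2^{-\binom{a+1}2}\Big)\quad\text{and}\quad\zeta_a=(1+O(2^{-k}))\,2^{\binom a2}/\gamma_a.
\end{equation}

\begin{cor}\label{cor first}
Let $B\in\cS$ and $a\leq2k$. Then $\EE Z_a(\MM+B)=(1+O(2^{-k}))\zeta_a$. The contribution to this expectation of the event that $\MM+B$ is alternating is $O(2^{a-n}\zeta_a)$.
\end{cor}

\begin{proof}
Choose $a$ vectors in turn, each uniformly outside the span of the previous ones. This sequence is spread, and its span is a uniform subspace of dimension $a$. By Lemma~\ref{lem spread}, the average of $\phi$ over these subspaces is at most $2^{-k}$. It remains to sum the estimates of Lemma~\ref{lem fourier}.
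\end{proof}

We turn to pairs of kernels.

\begin{Notation}
Fix $B,B'\in\cS$ and $a,b\leq2k$. Set $G=B+B'$, $r=\rk G$ and $\rho=\min(r,6k)$. For subspaces $K$ and $K'$ of dimensions $a$ and $b$, let $\mathcal{E}(K,K')$ be the set of $S\in\cS$ such that $K\subseteq\ker(S+B)$ and $K'\subseteq\ker(S+B')$.
\end{Notation}

If $\mathcal{E}(K,K')$ is nonempty, then
\begin{equation}\label{eq compatible}
K\cap K'\subseteq\ker G\quad\text{and}\quad x^\top Gy=0\ \text{ for all } x\in K,\ y\in K'.
\end{equation}

\begin{defn}
A pair $(K,K')$ has {\it type} $(t,i)$ if it satisfies \eqref{eq compatible}, $\dim(K\cap\ker G)=t$ and $\dim(K\cap K')=i$. Thus $i\leq t$. We denote by $\Sigma(t,i)$ the sum of $\PP[\MM\in\mathcal{E}(K,K')]$ over the pairs of type $(t,i)$.
\end{defn}

\begin{lem}\label{lem pairs}
The following assertions hold.
\begin{enumerate}
\item For every type $(t,i)$, we have $\Sigma(t,i)=O\big(\zeta_a\zeta_b\,2^{-t(\rho+t-a-b)-\binom i2}\big)$.
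\item If $r\geq6k$, then $\Sigma(0,0)=(1+O(2^{-k}))\zeta_a\zeta_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $d=a+b-i$. If $S_0\in\mathcal{E}(K,K')$, then $\MM\in\mathcal{E}(K,K')$ if and only if $K+K'\subseteq\ker(\MM+S_0)$. So by Lemma~\ref{lem fourier}, every pair of type $(t,i)$ with $\mathcal{E}(K,K')\neq\varnothing$ satisfies
\begin{equation}\label{eq pair}
\Big|\,2^{dn-\binom d2}\,\PP[\MM\in\mathcal{E}(K,K')]-1\Big|\leq\phi(K+K').
\end{equation}

To sum over the pairs, we generate them at random. Fix a subspace $H\supseteq\ker G$ of codimension $\rho$. Choose $x_1,\ldots,x_t$ uniformly in $H$, then $x_{t+1},\ldots,x_a$ uniformly in $\F^n$, and then $y_{i+1},\ldots,y_b$ uniformly in $\{Gx_{t+1},\ldots,Gx_a\}^\perp$. This sequence of $d$ vectors is spread. We say that it {\it describes} a pair $(K,K')$ of type $(t,i)$ if
\begin{itemize}
\item its first $i$, $t$ and $a$ terms are bases of $K\cap K'$, $K\cap\ker G$ and $K$ respectively, and
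\item $x_1,\ldots,x_i,y_{i+1},\ldots,y_b$ is a basis of $K'$.
\end{itemize}
A sequence describes at most one pair, and in that case it spans $K+K'$.

By \eqref{eq compatible}, every choice of such bases is a possible outcome. Its probability is $2^{-dn+t\rho+(a-t)(b-i)}$, because $Gx_{t+1},\ldots,Gx_a$ are then linearly independent. In a space of dimension $c$, a given independent list of $c'$ vectors can be completed to a basis in at least $2^{c(c-c')}/4$ ways. Hence all the pairs of type $(t,i)$ are described with the same probability $q$, and
\[
q\geq4^{-4}\,2^{\,i^2+t(t-i)+a(a-t)+b(b-i)}\;2^{-dn+t\rho+(a-t)(b-i)}.
\]
There are at most $1/q$ such pairs, and by Lemma~\ref{lem spread} they satisfy
\begin{equation}\label{eq sumphi}
\sum\phi(K+K')\leq2^{-k}/q.
\end{equation}
So \eqref{eq pair} gives $\Sigma(t,i)\leq2\cdot2^{\binom d2-dn}/q$. The first assertion follows from \eqref{eq zeta} and the identity
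\begin{multline*}
\binom d2-i^2-t(t-i)-a(a-t)-b(b-i)-t\rho-(a-t)(b-i)\\
=-\binom{a+1}2-\binom{b+1}2-t(\rho+t-a-b)-\binom i2.
\end{multline*}

For the second assertion, let $t=i=0$ and $r\geq6k$. We first check that $\mathcal{E}(K,K')\neq\varnothing$ for every pair of type $(0,0)$. Let $P$ be a projection of $\F^n$ onto $K'$ that vanishes on $K$. The matrix $S=GP+P^\top G+P^\top GP$ is symmetric. It vanishes on $K$ by \eqref{eq compatible}, and it agrees with $G$ on $K'$. So $S+B\in\mathcal{E}(K,K')$.

The random sequence describes some pair of type $(0,0)$ unless its terms are linearly dependent, or a nontrivial combination of $x_1,\ldots,x_a$ lies in $\ker G$. These events have total probability at most $2^{d+6k-n}+2^{a-r}=O(2^{-k})$. So there are $(1-O(2^{-k}))/q$ pairs of type $(0,0)$, where now $q=\gamma_a\gamma_b2^{ab-dn}$. By \eqref{eq pair} and \eqref{eq sumphi},
\[
\Sigma(0,0)=(1+O(2^{-k}))\,\frac{2^{\binom d2-dn}}{q}=(1+O(2^{-k}))\,\frac{2^{\binom a2}}{\gamma_a}\cdot\frac{2^{\binom b2}}{\gamma_b}.
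\]
We conclude by \eqref{eq zeta}.
\end{proof}

\begin{cor}\label{cor second}
If $a,b\leq2k$ and $\rk(B+B')\geq6k$, then
\[
\EE[Z_a(\MM+B)Z_b(\MM+B')]=(1+O(2^{-k}))\zeta_a\zeta_b.
\]
\end{cor}

\begin{proof}
The expectation is the sum of all the $\Sigma(t,i)$. Since $\rho-a-b\geq2k$, Lemma~\ref{lem pairs} shows that the types with $t\geq1$ contribute $O(2^{-2k}\zeta_a\zeta_b)$, and that the type $(0,0)$ gives the main term.
\end{proof}

To pass from these moments to probabilities, we use a truncated form of M\"obius inversion in the lattice of subspaces.

\begin{lem}\label{lem mobius}
For $0\leq j\leq k$, set $c_j=2^{\binom j2}\gb{k+j}{k}$. For every $S\in\cS$,
\[
\Big|\mathbf{1}[\cork S=k]-\sum_{j=0}^{k-1}(-1)^jc_jZ_{k+j}(S)\Big|\leq c_kZ_{2k}(S).
\]
Moreover, $c_j\zeta_{k+j}=O(2^{-j}\pi_k)$ for $0\leq j\leq k$.
\end{lem}

\begin{proof}
If $\cork S\leq k$, both sides of the inequality vanish. Suppose $\cork S=k+t$ with $t\geq1$. Set $\alpha_0=0$ and $\alpha_j=2^{\binom j2}\gb{t-1}{j-1}$ for $j\geq1$. Since $\gb tj=\gb{t-1}{j-1}+2^j\gb{t-1}{j}$, we have
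\[
c_jZ_{k+j}(S)=\gb{k+t}{k}\,2^{\binom j2}\gb tj=\gb{k+t}{k}(\alpha_j+\alpha_{j+1}).
\]
The alternating sum therefore telescopes, and its absolute value is $\gb{k+t}{k}\alpha_k\leq c_kZ_{2k}(S)$. The last claim follows from \eqref{eq pi} and \eqref{eq zeta}, because $\binom j2+kj-\binom{k+j+1}2=-\binom{k+1}2-j$.
\end{proof}

\section{Proofs of Propositions \ref{prop one}, \ref{prop two} and \ref{prop orders}}\label{sec proofs}

\subsection{Proofs of Propositions \ref{prop one} and \ref{prop two}}

\begin{proof}[Proof of Proposition \ref{prop one}]
Assertions~2 and 3 follow from Corollary~\ref{cor first} with $a=k$, since $Z_k(S)\geq1$ whenever $\cork S\geq k$.

Set $\sigma=\sum_{j=0}^{k-1}(-1)^jc_j\zeta_{k+j}$. By Lemma~\ref{lem mobius} and Corollary~\ref{cor first},
\[
\PP[\cork(\MM+B)=k]=\sigma+O(2^{-k}\pi_k).
\]
The number $\sigma$ does not depend on the distribution of $T$. When $T$ is uniform, $\MM$ is uniform in $\cS$ and the left-hand side equals $\pi_k$. Hence
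\begin{equation}\label{eq sigma}
\sigma=(1+O(2^{-k}))\pi_k,
\end{equation}
and Assertion~1 follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop two}]
First suppose $r\geq6k$. For $0\leq j\leq k$, set $X_j=c_jZ_{k+j}(\MM+B)$ and $X'_j=c_jZ_{k+j}(\MM+B')$. By Lemma~\ref{lem mobius}, the indicator of the event that both coranks equal $k$ differs from $\sum_{i,j<k}(-1)^{i+j}X_iX'_j$ by at most $\sum_{j\leq k}(X_kX'_j+X_jX'_k)$. By Corollary~\ref{cor second},
\[
\EE[X_iX'_j]=(1+O(2^{-k}))\,c_i\zeta_{k+i}\,c_j\zeta_{k+j},
\]
and this is $O(2^{-i-j}\pi_k^2)$. So the event has probability $\sigma^2+O(2^{-k}\pi_k^2)$. Assertion~1 follows from \eqref{eq sigma}.

Second suppose $1\leq r<6k$, so that $\rho=r$. Assume that the kernels $K$ of $\MM+B$ and $K'$ of $\MM+B'$ both have dimension $k$. Then $K\cap K'=K\cap\ker G=K'\cap\ker G$. So $(K,K')$ has type $(k-u,k-u)$ for some $0\leq u\leq k$. The form induced by $G$ on $\F^n/\ker G$ is nondegenerate. The images of $K$ and $K'$ in this space have dimension $u$ and are orthogonal to each other. Thus $2u\leq r$.

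By Assertion~1 of Lemma~\ref{lem pairs} with $a=b=k$, we have $\Sigma(k-u,k-u)=O(2^{-f(u)}\pi_k)$, where
\begin{align*}
f(u)&=\binom{k+1}2+(k-u)(r-k-u)+\binom{k-u}2\\
&=(k-u)(r-2u)+ku-\binom u2\ \geq\ (k-u)(r-2u)+\frac{ku}2.
\end{align*}
Both terms on the right are nonnegative. If $u\geq r/6$, the second one is at least $kr/12$. If $u<r/6$, then $r-2u\geq r/12$, and since $k/2\geq r/12$ we again obtain $f(u)\geq kr/12$. Summing over the at most $k+1$ values of $u$ gives Assertion~2.
\end{proof}

\subsection{Proof of Proposition \ref{prop orders}}

\begin{proof}[Proof of Proposition \ref{prop orders}]
Let $L$ and $L'$ be the transitive tournaments corresponding to $B$ and $B'$. Cut the order of $L$ at every twin of $L$ that is not a twin of $L'$. By Lemma~\ref{lem twins}, this produces at most $4r+2$ intervals. Each of them is an interval of $L'$, read forward or backward. So $L'$ is determined by the list of the first and last vertices of these intervals, as they appear in $L'$. There are at most $(n+1)^{8r+4}$ such lists.

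For a given $L'$, two admissible matrices $B'$ differ by a diagonal matrix of rank at most $2r$. So there are at most $(n+1)^{2r}$ of them. The total is at most $(n+1)^{10r+4}\leq(n+1)^{14r}$.
\end{proof}

\begin{Discussion}
The upper bound on $k$ in Proposition~\ref{prop one} is best possible up to the constant. Let $T$ be obtained from the transitive tournament with order $1,\ldots,n$ by reversing each arc with probability $p$. The first $k$ rows of $\MM$ then vanish with probability at least $2^{-k}(1-p)^{kn}\geq2^{-k-2pkn}$. This is much larger than $\pi_k$ when $k\geq5pn$. We do not know how far $p$ can be lowered in Theorem~\ref{main} itself.

By Theorem~\ref{main}, a tournament of index larger than $n-\kappa+1$ loses this property, with probability tending to $1$, when a vanishing proportion of its arcs is reversed at random. This suggests that $\inv(n)=n-\kappa(n)+O(1)$, which we leave as a conjecture.
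\end{Discussion}

\end{document}
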